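# Fractal dimension and dilute limit of a deterministic reaction rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the reaction rate $\kappa$ of the reactive multibaker of Gaspard and Klages depends on the shift parameter $h$ and on the distance $L$ between catalysts. For every $L\ge2$, the graph of $\kappa$ over any interval outside its plateaus has box dimension at least $1+2\sup\kappa/\ln2>1$. Equality holds within an open dense set of parameters, on which $\kappa$ is continuous and nowhere differentiable. We also prove the diffusion-controlled law $2\kappa=\pi^2D(h)/L^2+O(L^{-3})$ without assuming a Markov partition, where $D(h)$ is the diffusion coefficient. In this dilute regime the dimension formula holds without an exceptional set.

**Deterministic chaos can make macroscopic rates depend very irregularly on microscopic parameters. Diffusion coefficients of chaotic maps look fractal, yet under uniform mixing their graphs are one-dimensional. A reaction rate behaves differently. The dimension of its graph exceeds one by the ratio of the chemical relaxation rate to the Lyapunov exponent, so the curve is roughest where it is highest.**

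## I. Introduction

Gaspard and Klages [1] modelled the isomerization $A\rightleftharpoons B$ by a chain of baker maps in which every $L$-th cell is a catalyst. For the dyadic chain they obtained a rate of order $D/L^2$, as expected for a diffusion-controlled reaction. For a chain with a shift parameter $h$ they computed the rate numerically and found a fractal-like curve, resembling the diffusion coefficients of Klages and Dorfman [2].

The meaning of "fractal" has since been clarified for diffusion. Klages and Klauß [3] reported dimensions above one that varied with the parameter. Koza [4] questioned this, and Keller, Howard and Klages [5] proved a modulus of continuity $O(\delta\ln^2\delta)$ for uniformly mixing families. The graphs therefore have dimension one. Knight and Klages [6] calculated $D(h)$ exactly for the present model. On the reactive side, Claus and Gaspard [7] obtained the dimension of reactive modes in phase space at a fixed parameter.

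The closest result on parameter dependence is due to Suzuki [8], who proved Hölder estimates and non-differentiability for non-leading eigenvalues of beta-maps. Hölder exponents determined by the function's own value are also known for maps with holes [9,10]. To our knowledge, no dimension above one has been established for the graph of a transport coefficient or reaction rate of such maps.

The purpose of this paper is to obtain that dimension, and to extend the law $\kappa\sim D/L^2$ to the parameter-dependent model. The mechanism is simple. Changing $h$ by $2^{-n}$ alters the orbit of a discontinuity after about $n$ steps. This part of the orbit has weight $2^{-n}$, which a decaying mode magnifies by $e^{2\kappa n}$. The difficulty is to exclude cancellations, because the reactive operator has both signs. Its leading eigenvalue may be complex or multiple, and the wavenumber attaining it may change with $h$.

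Section II defines the model and states the results. Section III establishes the diffusive properties that we need. Section IV constructs the reactive modes and proves the results. Conclusions follow in Section V.

## II. The deterministic diffusion-reaction model

### A. Definition of the model

Projected along its stable direction, the multibaker of Ref. [1] becomes

$$
M_h(x)=\begin{cases}2x+h,&0\le x<\tfrac12,\\ 2x-1-h,&\tfrac12\le x<1,\end{cases}\qquad M_h(x+1)=M_h(x)+1. \tag{1}
$$

We often write $M$ for $M_h$. Every point has two preimages, and the discontinuities lie in $\Gamma=\frac12\mathbb Z$. The intervals $(l,l+1)$ are called cells.

Fix $L\ge2$. Let $\epsilon=\epsilon_l$ on cell $l$, where $\epsilon_l=-1$ if $L$ divides $l$ and $\epsilon_l=1$ otherwise. The color change after $n$ steps is recorded by

$$\sigma_n(x)=\prod_{j<n}\epsilon(M^jx).$$

Away from $\Gamma$ we have $M(1-x)=1-M(x)$ and $\epsilon(1-x)=\epsilon(x)$.

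### B. The evolution operators and the reaction rate

The total density and the difference between the two colors evolve, respectively, under

$$
Pg(x)=\tfrac12\sum_{My=x}g(y),\qquad Rg=P(\epsilon g).
$$

Let $\|g\|_l$ be the supremum of $|g|$ plus the variation of $g$ on cell $l$, and put $\|g\|=\sup_l\|g\|_l$. Functions equal almost everywhere are identified. Let $\mathcal B_\theta$ consist of the functions of finite norm with $g(x+L)=e^{i\theta}g(x)$.

We use the standard Lasota–Yorke theory [11, Ch. 3]. For fixed $h$ and any $\vartheta>\frac12$,

$$
\|R^ng\|\le C\vartheta^n\|g\|+C\int_0^L|g|\qquad(g\in\mathcal B_\theta). \tag{2}
$$

The spectrum in $|\chi|>\frac12$ consists of isolated eigenvalues of finite multiplicity. The same holds if $\epsilon$ is replaced by another periodic unimodular weight that is constant on cells.

Define

$$
\rho(h)=\sup_\theta\ \operatorname{spr}\bigl(R|_{\mathcal B_\theta}\bigr),\qquad \kappa(h)=-\tfrac12\ln\rho(h),
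$$

where spr is the spectral radius. We have $\frac12\le\rho\le1$; the lower bound follows by applying $R^n$ to indicators of small intervals. This extends the definition of Ref. [1] to all $h$. Indeed, when a Markov partition exists, $R$ halves the variation modulo step functions on that partition, so the eigenvalues with $|\chi|>\frac12$ are those of the transition matrix.

For an integer $m\ge0$ and $m+\frac12<h<m+1$, the orbit of the point $h$ is $h-n(m+1)$. The matrix of Sec. IV A is then independent of $h$, and $\kappa$ has a plateau. We therefore fix $m$ and work in the window $H=(m,m+\frac12)$. We write $\operatorname{osc}_I$ for the oscillation on $I$ and put

$$\alpha(h)=\log_2\bigl(2\rho(h)\bigr)=1-\frac{2\kappa(h)}{\ln2}.$$

**Theorem 1.** *Let $L\ge2$.*

*(a) Over every open interval $J\subset H$, the graph of $\kappa$ has lower box dimension at least $1+2\sup_J\kappa/\ln2$, and this number exceeds one.*

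*(b) There is an open dense set $U\subset H$ on which $\kappa$ is continuous and nowhere differentiable. For every open interval $J$ with $\bar J\subset U$,*

$$
\dim_B\operatorname{graph}(\kappa|_J)=1+\frac{2}{\ln2}\sup_J\kappa . \tag{3}
$$

*At each irrational $h\in U$, the ratio $\ln(\operatorname{osc}_I\kappa)/\ln|I|$ tends to $\alpha(h)$ as the interval $I$ shrinks to $h$.*

**Theorem 2.** *Let $J_0\subset H\setminus\{m+\frac14\}$ be a compact interval, and let $L$ be large enough. For all $h\in J_0$ and all $\theta$, the operator $R$ on $\mathcal B_\theta$ has exactly one eigenvalue of modulus at least $1-2\pi^2D(h)/L^2$. It is simple and equals $1-\pi^2D(h)/L^2+O(L^{-3})$. Hence*

$$
2\kappa(h)=\frac{\pi^2D(h)}{L^2}+O(L^{-3}) \tag{4}
$$

*uniformly on $J_0$. Moreover, $\kappa$ is continuous on $J_0$, and Eq. (3) holds for every open interval $J\subset J_0$.*

Some exclusion is necessary in Theorem 2, since there is no reaction at $h=\frac14$ [1].

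### C. The orbit of the discontinuity

Let $c_n(h)=M_h^n(h)$, and let $\tau(h)\ge1$ be the first $n$ with $c_n(h)\in\Gamma$. Modulo one, $c_n(h)$ is an odd multiple of $h$, so $\tau=\infty$ for irrational $h$.

An open interval $I\subset H$ has *level $n$* if $\tau\ge n$ on $I$. Then $c_n$ is affine on $I$. From $c_0'=1$, $c_1'=3$ and $c_{j+1}'=2c_j'\pm1$, its slope lies in $[2^n,2^{n+1})$, and $|c_n(I)|\le\frac32$.

Suppose that on an interval $V$ we have $\operatorname{dist}(c_j(h),\Gamma)\ge\Delta>0$ for all $j<p$. This can be arranged with $p=1$ on any compact subinterval of $H$, and with any $p$ near an irrational point. Call an interval of level $n$ *long* if $|c_n(I)|\ge\Delta$, and *short* otherwise.

**Lemma 1.** *(i) Every interval $I\subset V$ contains a long interval of level at most $(1+1/p)\log_2(1/|I|)+1$.*

*(ii) If $|I|<2^{-n-1}\Delta$, then $I$ splits into at most $2^{1+n/(p+1)}$ intervals of level $n$.*

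*(iii) $V$ splits into at most $C2^n$ intervals of level $n$.*

*Proof.* A short interval of level $n$ either has level $n+1$ or is cut in two at a single point $h^*$. On either piece, $c_{n+1+j}(h)\to\pm c_j(h^*)$ modulo one as $h\to h^*$, for $j<p$. A short image with such an end point misses $\Gamma$. Thus, along a chain of short intervals, cuts are at least $p+1$ steps apart. This gives (ii).

Keep the longer piece at each cut. Until a long interval occurs, the image at level $n$ has length at least $2^{np/(p+1)-1}|I|$. This gives (i).

There are at most $C2^j$ long intervals at level $j$, and each splits into at most four of level $j+1$. Each of these has at most $2^{1+(n-j)/2}$ descendants at level $n$ through short intervals. Summing over the last long ancestor, or $V$ if there is none, gives (iii). ∎

The same argument with $p=1$ applies on the $x$-axis. Every interval contains a piece that an iterate of $M$ maps affinely onto an interval of length at least $\Delta$. An interval shorter than $2^{-n}\Delta$ splits into at most $2^{1+n/2}$ branches of $M^n$.

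## III. Diffusion dynamics

### A. Regularity of densities

Let $w$ be constant on cells with $|w|=1$, and put $R_wg=P(wg)$.

**Lemma 2.** *Uniformly in $w$ and for $h$ in a compact subset of $H$, we have $\|R_w^ng\|\le C\|g\|$ and*

$$
\|R_w^ng\|_l\le Cn2^{-n/2}\max_{|l'-l|\le Cn}\|g\|_{l'}+C_n\int_{|x-l|\le Cn}|g|\qquad(n\ge1). \tag{5}
$$

*Proof.* Let $V_r$ be the sum of the variations on the cells within distance $r$ of cell $l$. One step halves the existing variation and creates two jumps per cell. Hence

$$V_r(R_wg)\le\tfrac12V_{r+m+1}(g)+2(2r+1)\sup|g|,$$

where the supremum is over cells within distance $r+m+1$. Iterating this and using $\sup|R_w^jg|\le\sup|g|$ gives the first bound.

Now divide the cells into equal intervals of length slightly below $2^{-j}\Delta$. Each contains at most $2^{1+j/2}$ points of $M^{-j}x$. Therefore

$$|R_w^jg(x)|\le2^{1-j/2}\sum_{l'}\Bigl(\|g\|_{l'}+C2^j\int_{l'}^{l'+1}|g|\Bigr),$$

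with a sum over $O(j+1)$ cells. Inserting this in the iteration gives Eq. (5). ∎

For the rest of Section III, assume $h\ne m+\frac14$.

**Lemma 3.** *If $0<\|g\|<\infty$ and $g\circ M=wg$, then $g$ is constant and $w=1$.*

*Proof.* A jump of $g$ at $x$ produces a jump of the same size at each preimage outside $\Gamma$. There are two such preimages unless $x\in\pm h+\mathbb Z$. In that case there is one, and it is not in $\pm h+\mathbb Z$, because $3h\not\equiv\pm h\pmod1$. So $M^{-2n}x$ contains at least $2^n$ equal jumps within $O(n)$ cells, which is impossible.

Thus $g$ is continuous. Since $M^n$ is $2^n$-to-one, $2^n$ times the variation on a cell is at most $Cn\|g\|$. Hence $g$ is constant. ∎

### B. Diffusive modes

Suppose $R_wg=\chi g$ with $|\chi|=1$. If $y_1,y_2$ are the preimages of $x$, then

$$
P|g|^2(x)-|g(x)|^2=\tfrac14\bigl|(wg)(y_1)-(wg)(y_2)\bigr|^2. \tag{6}
$$

If $w$ is $L$-periodic and $g\in\mathcal B_\theta$, the left side has zero integral over a period. Then $g\circ M=\bar\chi wg$, and Lemma 3 shows that $g$ is constant and $w\equiv\chi$.

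For nonconstant periodic $w$, the spectral radius is therefore below one. This is uniform in $\theta$, by upper semicontinuity and compactness. In particular $\kappa(h)>0$. Decomposing into quasiperiodic functions shows that $\|R_w^nf\|$ decays exponentially for compactly supported $f$ of finite norm.

Let $P_q$ denote $P$ on functions with $g(x+1)=e^{iq}g(x)$. By the same argument, the only unimodular eigenvalue of any $P_q$ is the simple eigenvalue $1$ at $q=0$. The standard perturbation argument [12] now gives an analytic eigenvalue

$$
\lambda(q)=1-Dq^2+O(q^4),
$$

where $D=D(h)$ is the diffusion coefficient. By reflection symmetry, $\lambda$ is even and is real for real $q$.

As in Ref. [12], $D$ can vanish only if the displacement is a coboundary. This would mean that $\lfloor x\rfloor-u(x)$ is $M$-invariant for some real $1$-periodic $u$ of bounded variation. Applying Lemma 3 to $e^{i(\lfloor x\rfloor-u)}$ excludes this, so $D>0$. Fourier inversion then gives the local limit theorem: for compactly supported $f$ of finite norm,

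$$
\sqrt{4\pi Dn}\;P^nf\to\int f\quad\text{uniformly on bounded sets.} \tag{7}
$$

We also need uniformity for $h\in J_0$. The theorem of Keller and Liverani [13] applies to families that obey a uniform Lasota–Yorke inequality and are continuous from bounded variation to $L^1$. It states that, outside the Lasota–Yorke radius, isolated eigenvalues and their multiplicities are stable and resolvents are locally uniformly bounded away from the spectrum. Lemma 2 supplies the inequality, and

$$\int_0^1|(P_{h,q}-P_{h',q'})g|\le C(|h-h'|+|q-q'|)\|g\|.$$

So there are $q_0>0$ and $r_0<1$ such that $(\chi-P_q)^{-1}$ is uniformly bounded on $|\chi|\ge r_0$, once the pole at $\lambda(q)$ is removed for $|q|\le q_0$. The expansions in $q$ are uniform, and $D$ is continuous and bounded below on $J_0$.

### C. Covering properties

**Lemma 4.** *Let $Y,Y'$ be bounded intervals. For all large $n$ and every $s\in\{\pm1\}^L$ with $\prod_ls_l=(-1)^n$, all but finitely many points of $Y'$ have the form $M^nx$ with $x\in Y$ and $\sigma_n(x+l)=s_l$ for $0\le l<L$.*

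*Proof.* Apply $P^n$ to $1_Y\prod_l\frac12\{1+s_l\sigma_n(\cdot+l)\}$ and expand the product. Each subset of indices contributes $\pm2^{-L}R_w^n1_Y$, with $w$ the corresponding product of translates of $\epsilon$. The empty set gives $w=1$, and the full set gives $w=-1$. Together they contribute $2^{1-L}P^n1_Y$.

All other weights are nonconstant, so their terms decay exponentially. By Eq. (7), the sum is positive almost everywhere on $Y'$. Finally, $M^n$ has finitely many branches on $Y$. ∎

**Lemma 5.** *Let $h_0$ be irrational and $p\ge1$. There are a neighborhood $V$ of $h_0$ and a compact interval $Y_0$ centered at $\frac12$ such that:*

*(a) every interval $I\subset V$ contains an interval $I'$ of level $n\le(1+1/p)\log_2(1/|I|)+C$ with $c_n(I')\supset Y_0+jL$ for some integer $j$;*

*(b) every interval of the $x$-axis contains a compact interval that a positive iterate of $M_{h_0}$ maps affinely onto some $Y_0+jL$, without meeting $\Gamma$ earlier.*

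*Proof.* Take $V$ and $\Delta$ as in Lemma 1. By Lemma 4 and a one-sided limit, the points whose orbits reach $\frac12$ are dense. These orbits do not meet $\Gamma$ earlier, since they would be irrational afterwards. Choose finitely many such points $y_i$, with $M_{h_0}^{n_i}y_i=\frac12$ and $n_i\ge1$, so that their translates by $L\mathbb Z$ meet every open interval of length $\Delta/2$.

Choose $t<\Delta/4$ small, then $Y_0$ small, and then shrink $V$. We can arrange that, for $h\in V$, the interval $[y_i-t,y_i+t]$ avoids $\Gamma$ before time $n_i$, and that $M_h^{n_i}$ sends its end points to opposite sides of $Y_0$. Every open interval of length $\Delta$ contains a translate of one of these intervals. Lemma 1(i) and its version on the $x$-axis finish the proof. ∎

## IV. Reactive dynamics

### A. Reactive modes and their cumulative functions

Following Ref. [1], we describe singular modes by cumulative functions. This leads to a weighted kneading matrix of the kind introduced in Refs. [14,15].

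Write $[u](c)=u(c^+)-u(c^-)$. Let $u$ be constant on half-cells, with jumps $\beta=[u]$ on $\Gamma$ satisfying $\beta(c+L)=e^{-i\theta}\beta(c)$. Such vectors $\beta$ form a space of dimension $2L$. For $|z|<1$, put $b=(1-z\epsilon)u$ and

$$
\Phi_\beta=\sum_{j\ge0}z^j\sigma_j\,b\circ M^j=u+\sum_{j\ge1}z^j\sigma_j\,(u\circ M^j-u\circ M^{j-1}).
$$

Thus $\Phi_\beta-u$ is bounded and depends only on $\beta$. Moreover,

$$
\Phi_\beta=b+z\epsilon\,\Phi_\beta\circ M,\qquad \Phi_\beta(x+L)=e^{-i\theta}\Phi_\beta(x)+\text{const}. \tag{8}
$$

Define the matrix $K=K_{h,\theta}(z)$ by $K\beta=[\Phi_\beta]|_\Gamma$. Explicitly, with $\Phi=\Phi_\beta$,

$$
\begin{aligned}
K\beta(l)&=[b](l)+z\{\epsilon_l\Phi((l+h)^+)-\epsilon_{l-1}\Phi((l-h)^-)\},\\
K\beta(l+\tfrac12)&=[b](l+\tfrac12)+z\epsilon_l\{\Phi((l-h)^+)-\Phi((l+1+h)^-)\}.
\end{aligned} \tag{9}
$$

It is analytic in $z$, continuous in $\theta$, and uniformly bounded on compact subsets of the unit disc. Also $K(0)=1$.

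Off $\Gamma$ we have $[\Phi](x)=z\epsilon(x)[\Phi](Mx)$. Hence $\Phi_\beta$ is continuous exactly when $K\beta=0$. By Eq. (8), it is constant only if $\beta=0$.

**Lemma 6.** *For $0<|z|<1$, we have $\det K_{h,\theta}(z)=0$ if and only if $1/(2z)$ is in the spectrum of $R$ on $\mathcal B_\theta$.*

*Proof.* If $K\beta=0$ with $\beta\ne0$, the Stieltjes integral $\nu(g)=\int_0^Lg\,d\Phi_\beta$ is a nonzero bounded functional. Equation (8) gives $\nu(g)=2z\,\nu(Rg)$.

Conversely, let $\nu$ be such an eigenfunctional. By Eq. (2), with $\vartheta<1/|2z|$, it tends to zero along norm-bounded sequences that tend to zero in $L^1$. Define $\Phi(y)-\Phi(x)$ as its value on the quasiperiodic extension of $1_{(x,y)}$. Then $\Phi$ is continuous. It is nonconstant, since otherwise $\nu$ would vanish on step functions and hence everywhere. The eigenvalue equation says that $b=\Phi-z\epsilon\,\Phi\circ M$ is constant on half-cells. Taking $u=b/(1-z\epsilon)$ gives $\Phi=\Phi_\beta$. ∎

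If $\rho(h)>\frac12$, there is therefore a *leading pair* $(\theta,z)$, with $\det K_{h,\theta}(z)=0$ and $|z|=1/(2\rho(h))$.

We record three further facts.

*Symmetry.* Reflection $x\mapsto1-x$ followed by complex conjugation gives $\det K(\bar z)=\overline{\det K(z)}$. For $L=2$, translation by one cell changes the sign of $\epsilon$, so also $\det K(-z)=\det K(z)$.

*Irrational parameters.* Here $\Phi$ is continuous at $l\pm h$, and Eq. (9) reads $K\beta=[b]+zTf$ with $f(l,\pm)=\Phi(l\pm h)$. The linear map $T$ is independent of $h$ and $z$.

*Change of parameter.* Let $h_1,h_2$ lie in an interval of level $n$. Iterating Eq. (8) $n$ times gives

$$
K_{h_2}-K_{h_1}=z^{n+1}TG, \tag{10}
$$

$$
G\beta(l,\pm)=\sigma_n(l\pm h_1)\bigl\{\Phi^{h_2}_\beta(l\pm c_n(h_2))-\Phi^{h_1}_\beta(l\pm c_n(h_1))\bigr\}.
$$

This is written for irrational $h_1,h_2$; otherwise one-sided limits are used as in Eq. (9). The matrix $G$ is analytic in $z$ and bounded independently of $n$ on compact subsets of the disc. In all cases, $K_{h_2}-K_{h_1}=O(|z|^n)$.

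### B. Continuity of the reaction rate

**Lemma 7.** *The function $\rho$ is lower semicontinuous on $H$ and is continuous from at least one side at every point. It is continuous at $h$ if $\tau=\infty$ or $\rho(h)\ge2^{-\tau/(\tau+1)}$. The open set $\{\rho>\frac12\}$ is dense.*

*Proof.* If $\tau(h)=\infty$, then $h$ lies in intervals of every level. Continuity follows from Eq. (10), Hurwitz's theorem and compactness in $\theta$.

Let $\tau<\infty$. Since the functions $c_j$ increase, $K_{h'}$ converges as $h'\to h^\pm$. Its limit $K^\pm$ is given by Eq. (9) with the values $\Phi((l+h)^\pm)$ and $\Phi((l-h)^\mp)$ in every row. We have

$$[\Phi](l\pm h)=z^\tau\sigma_\tau(l\pm h)\,K\beta(l\pm c_\tau).$$

It follows that $K^\pm=(1+z^{\tau+1}A^\pm)K$, where

$$
\begin{aligned}
A^+y(l+\tfrac12)&=-\epsilon_l\{\sigma_\tau(l-h)\,y(l-c_\tau)+\sigma_\tau(l+1+h)\,y(l+1+c_\tau)\},\\
A^-y(l)&=-\epsilon_l\sigma_\tau(l+h)\,y(l+c_\tau)-\epsilon_{l-1}\sigma_\tau(l-h)\,y(l-c_\tau),
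\end{aligned}
$$

and the remaining rows vanish. Consequently,

$$\rho(h^\pm)=\max\Bigl\{\rho(h),\ \tfrac12\max_\theta\,(\operatorname{spr}A^\pm)^{1/(\tau+1)}\Bigr\}.$$

Both spectral radii are at most $2$. If $c_\tau$ is an integer, then $(A^+)^2=0$; otherwise $(A^-)^2=0$. This proves the continuity statements.

By Lemma 5(a), the parameters with $c_\tau\in\frac12+\mathbb Z$ are dense. For these, $A^+$ on the half-integers is a sum of two signed shifts, by $\pm d$ with $d=c_\tau+\frac12$. If $d=0$, reflection symmetry shows that its diagonal entry at $\frac12$ is $\pm2$. If $d\ne0$, the determinant of this block is a trigonometric polynomial with extreme terms $\pm e^{id\theta}$ and $\pm e^{-id\theta}$. Its mean square is then at least $2$. In both cases $\operatorname{spr}A^+>1$ for some $\theta$, so $\rho(h^+)>\frac12$. ∎

The extra factor in $K^\pm$ is an instance of the spectral instability at periodic discontinuities studied in Ref. [16].

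### C. The reaction rate for dilute catalysts

We now prove the spectral part of Theorem 2. Constants in this subsection are uniform in $h\in J_0$, $\theta$ and $L$. The first step shows that an isolated catalyst acts as an absorber.

**Lemma 8.** *Let $h_k\in J_0$, $L_k\to\infty$ and $|\chi_k|\to1$. Suppose that, for each $l$, we have $\limsup_k\|g_k\|_l\le C$ with $C$ independent of $l$, and $\|(\chi_k-R_k)g_k\|_l\to0$. Then $\|g_k\|_l\to0$ for each $l$.*

*Proof.* Along a subsequence, $h_k$ and $\chi_k$ converge, and $g_k\to g$ locally in $L^1$ with $\|g\|<\infty$. In the limit $R_wg=\chi g$, where $w=-1$ on cell $0$ and $w=1$ elsewhere.

The function $v=P|g|^2-|g|^2$ is nonnegative by Eq. (6), and the sums $\sum_{j<n}P^jv$ are bounded. Since $\sum j^{-1/2}$ diverges, Eq. (7) forces $v=0$. Thus $g\circ M=\bar\chi wg$, and Lemma 3 gives $g=0$.

For fixed $n$, we have $g_k=\chi_k^{-n}R_k^ng_k+o(1)$ on each cell. Equation (5) gives $\limsup_k\|g_k\|_l\le Cn2^{-n/2}$. Let $n\to\infty$. ∎

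Identify $\mathcal B_\theta$ with functions on $(0,L)$. Let $P^o$ act on these by odd $2L$-periodic extension followed by $P$. Put $\mathsf d(g)=\max_{|l|\le2m+4}\|g\|_l$, using the quasiperiodic extension of $g$. Then $e=(R-P^o)g$ is supported within a bounded distance of $0$ and $L$, and $\|e\|\le C\mathsf d(g)$.

On $2L$-periodic functions,

$$
(\chi-P)^{-1}f=\frac1{2L}\sum_{q\in(\pi/L)\mathbb Z/2\pi\mathbb Z}(\chi-P_q)^{-1}f_q,\qquad f_q=\sum_{l\bmod 2L}e^{-iql}f(\cdot+l). \tag{11}
$$

For $|q|\le q_0$, the pole term is $a_q\varphi_q/(\chi-\lambda(q))$, where $\varphi_q=e^{iql}(1+O(q))$ in the norm on cell $l$. For odd $f$ we have $a_0=0$.

The wavenumbers $\pm\pi/L$ give a simple eigenvalue $\lambda_1=\lambda(\pi/L)$ of $P^o$. Its projector $\Pi$ has bounded norm, and its eigenfunction is $\varphi=\sin(\pi x/L)+O(1/L)$. Put $Q=(\chi-P^o)^{-1}(1-\Pi)$.

Let $1-2\pi^2D/L^2\le|\chi|\le2$ and $\gamma=|1-\chi|^{1/2}$. If $q_0$ is small, then

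$$|\chi-\lambda(q)|\ge(q^2+\gamma^2)/C\qquad(2\pi/L\le|q|\le q_0).$$

We claim that, for arbitrary $f$ and for $e$ supported as above,

$$
\|Qf\|\le CL^2\|f\|,\qquad\|\Pi e\|\le CL^{-2}\|e\|,\qquad\|Qe\|\le C\|e\|. \tag{12}
$$

The first bound follows by summing Eq. (11). For the others, treat the two ends separately. Near $0$, the odd extension of $e$ has bounded support and zero integral. Hence $a_q=aq+O(q^2\|e\|)$ with $|a|\le C\|e\|$, which gives the second bound. On cell $l$,

$$
Qe=\frac a{2L}\sum_{2\pi/L\le|q|\le q_0}\frac{q\,e^{iql}}{\chi-\lambda(q)}+O(\|e\|).
$$

The terms with $|q|\le\gamma$ contribute $O(\|e\|)$. For the rest,

$$\frac{q}{\chi-\lambda(q)}=\frac1{Dq}+O\bigl(1+\gamma^2|q|^{-3}\bigr).$$

The error terms contribute $O(\|e\|)$. The main terms form a partial sum of $\sum_j\sin(j\pi l/L)/j$, which is uniformly bounded. This proves Eq. (12).

*Location of the eigenvalues.* Let $Rg=\chi g$ with $g\neq0$ and $\chi$ in this annulus, and write $\Pi g=\xi\varphi$. Then

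$$g=\xi\varphi+Qe,\qquad(\chi-\lambda_1)\xi\varphi=\Pi e.$$

For large $L$ we must have $\mathsf d(g)\le C|\xi|/L$. Otherwise there would be a sequence with $\mathsf d(g)=1$ and $\xi/L\to0$. By Eq. (12), it would satisfy the hypotheses of Lemma 8, a contradiction. It follows that $\xi\ne0$, and Eq. (12) gives $|\chi-\lambda_1|\le CL^{-3}$.

*Number of eigenvalues.* On the circle $|\chi-\lambda_1|=\pi^2D/(2L^2)$, let $g=(\chi-R)^{-1}f$. Equation (12) gives

$$\|g-(\chi-P^o)^{-1}f\|\le C\mathsf d(g),\qquad\|g\|\le CL^2\|f\|+C\mathsf d(g).$$

By Lemma 8, no sequence with $L\to\infty$ can have $\mathsf d(g)=1$ and $\|f\|=O(L^{-2})$. Thus $\mathsf d(g)=o(L^2)\|f\|$ uniformly. Integrating around the circle, the spectral projectors of $R$ and $P^o$ differ by $o(1)$ in norm. Both therefore have rank one. This proves the spectral statement and Eq. (4).

### D. Response to a change of the parameter

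We return to a fixed $L\ge2$. Let $E_N$ be the set of irrational $h\in H$ having a leading pair $(\theta,z_1)$ with the following properties.

1. $|z_1|\le1-2/N$, and $z_1$ is the only zero of $\det K$ in the disc $|z-z_1|\le1/N$.
2. On this disc $K^{-1}=(z-z_1)^{-r}W(z)$, with $W$ analytic, $1\le r\le N$, $\|W\|\le N$ and $\|W(z_1)\|\ge1/N$.
3. Either $\sin\theta=0$ or $|\sin\theta|\ge1/N$.

The sets $E_N$ increase, and their union contains every irrational $h$ with $\rho>\frac12$. By Lemma 7 and Baire's theorem, the open set

$$U_0=\bigcup_N\operatorname{int}\overline{E_N}$$

is dense in $H$.

Let $I$ have large level $n$, and take $h_1\in E_N\cap I$ and $h_2\in I$. Keep $\theta$ fixed at the value belonging to $h_1$. The multiplicity $\mu$ of $z_1$ is at most $2LN$.

On the circle $|z-z_1|=1/n$, Eq. (10) shows that

$$X=K_{h_1}^{-1}(K_{h_2}-K_{h_1})=O(n^N|z_1|^n).$$

Thus $\det K_{h_2}$ has $\mu$ zeros $z_i'$ inside the circle. The argument principle and an integration by parts give

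$$
\Lambda:=\sum_i\ln\frac{z_1}{z_i'}=\frac1{2\pi i}\oint\ln\det(1+X)\,\frac{dz}z .
$$

Since $|z_i'|\ge1/(2\rho(h_2))$, we obtain

$$
\operatorname{Re}\Lambda\le\mu\ln\frac{\rho(h_2)}{\rho(h_1)},\qquad|\Lambda|\le Cn^N|z_1|^n. \tag{13}
$$

For irrational $h_2$, use $\ln\det(1+X)=\operatorname{tr}X+O(\|X\|^2)$ and take the residue. This yields

$$
\Lambda=\binom n{r-1}z_1^{\,n-r+1}\Bigl\{\operatorname{tr}\bigl[W(z_1)TG(z_1)\bigr]+O(1/n)\Bigr\}. \tag{14}
$$

Equation (13) needs only property 1 and the bound $\|K^{-1}\|\le N|z-z_1|^{-N}$.

**Upper bound.** Suppose parameters with these two properties are dense in an open interval $J$ with $\bar J\subset H$. Put $\zeta=\sup_J1/(2\rho)$. On an interval $I\subset J$ of level $n$, Eq. (13) gives

$$\ln\rho(h_1)\le\ln\rho(h_2)+Cn^N\zeta^n$$

for a dense set of $h_1$. By lower semicontinuity, it holds for all $h_1\in I$. Hence

$$
\operatorname{osc}_I\kappa\le Cn^N\zeta^n. \tag{15}
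$$

By Lemma 1(iii), the graph over $J$ is covered by $C2^n(1+n^N2^n\zeta^n)$ squares of side $2^{-n}$. Therefore

$$
\overline{\dim}_B\operatorname{graph}(\kappa|_J)\le2+\log_2\zeta=1+\frac2{\ln2}\sup_J\kappa. \tag{16}
$$

### E. Absence of cancellations

**Proposition.** *Let $h_0\in U_0$ be irrational and $\eta>0$. Then $\operatorname{osc}_I\kappa\ge|I|^{\alpha(h_0)+\eta}$ for every interval $I$ in some neighborhood of $h_0$.*

Choose $N$ such that $E_N$ is dense near $h_0$. Fix $p$, and take $Y_0$ from Lemma 5. In what follows $M=M_{h_0}$.

**Step 1: a point that cannot be a maximum.** Call an affine map $\phi:Y_0\to Y_0$ a *loop* if $M^n\phi(x)=x+jL$ for some $n\ge1$ and $j\in\mathbb Z$, and the earlier iterates of $\phi(Y_0)$ avoid $\Gamma$. Loops are closed under composition. By Lemma 5(b), every subinterval of $Y_0$ contains the image of one.

Enumerate all loops as $\phi_1,\phi_2,\dots$, and let $x_*$ be the common point of the sets $\phi_1\cdots\phi_i(Y_0)$. Its orbit avoids $\Gamma$.

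Suppose finitely many continuous functions $\Psi_i$ satisfy, for every loop,

$$
\Psi_i\circ\phi=|z|^n\omega_i(\phi)\Psi_i+\text{const}, \tag{17}
$$

where $z\ne0$, $|\omega_i|=1$ and $\omega(\phi\phi')=\omega(\phi)\omega(\phi')$. We claim that *if $\operatorname{Re}\sum\Psi_i$ attains its maximum on $Y_0$ at $x_*$, then it is constant on $Y_0$.*

The closure $\mathcal G$ of the multipliers $\omega(\phi)$ is a closed subsemigroup of a torus, hence a group. Fix a loop $\psi$ and $\delta>0$. Choose loops $\psi_1,\dots,\psi_t$ successively so that the multipliers of

$$\psi_1,\quad\psi_1\psi\psi_2,\quad\dots,\quad\psi_1\psi\psi_2\cdots\psi\psi_t$$

form a $\delta$-net in $\mathcal G$. The loop $\psi_1\psi\psi_2\cdots\psi_t\psi$ occurs in our enumeration. Multiplying the net by the multiplier of the preceding loops leaves it a $\delta$-net. Hence there is a loop $\phi$ with $|\omega(\phi)-1|<\delta$ and $x_*\in\phi\psi(Y_0)$.

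By Eq. (17), $\operatorname{Re}\sum\omega_i(\phi)\Psi_i$ attains its maximum over $Y_0$ in $\psi(Y_0)$. Letting $\delta\to0$, the same holds for $\operatorname{Re}\sum\Psi_i$. Its maximum points are thus dense, which proves the claim.

**Step 2: the limiting response.** We shall show that, for intervals $I'$ close enough to $h_0$, of level $n$ and with $c_n(I')\supset Y_0+jL$,

$$
\operatorname{osc}_{I'}\ln\rho\ge C^{-1}\inf_{I'}(2\rho)^{-n}. \tag{18}
$$

The Proposition then follows from Lemma 5(a) and continuity at $h_0$, by taking $p$ large and the neighborhood small.

Suppose Eq. (18) fails. Then there are intervals $I_k$ shrinking to $h_0$, with levels $n_k\to\infty$ and shifts $j_k$, whose oscillations are $o(\inf_{I_k}(2\rho)^{-n_k})$. Choose $h_k\in E_N\cap I_k$ with $c_{n_k}(h_k)-j_kL\to x_*$. Let $(\theta_k,z_k)$, $r_k$ and $W_k$ be its data.

Pass to a subsequence on which $r_k=r$ and the signs $\sigma_{n_k}(l+h_k)$ are fixed, and

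$$\theta_k\to\theta,\qquad z_k\to z,\qquad W_k(z_k)\to W\ne0.$$

We may also assume that $e^{ij_k\theta_k}\to\omega_0$ and that the phase of $z_k^{n_k-r+1}$ converges. With $K=K_{h_0,\theta}(z)$, we have $KW=WK=0$.

Let $e_{l,\pm}$ be the quasiperiodic coordinate vectors in the domain of $T$. For $0\le l<L$, put

$$
\Phi_l^+(x)=\Phi_{WTe_{l,+}}(l+x),\qquad\Phi_l^-(x)=\Phi_{WTe_{1-l,-}}(1-l-x).
$$

These functions are continuous because $KW=0$. By Eq. (8) and reflection symmetry, their increments satisfy

$$
d\Phi_l^\pm=z\,\epsilon(l+\cdot)\,d(\Phi_l^\pm\circ M)\ \text{ on half-cells},\qquad d\Phi_l^\pm(\cdot+L)=e^{\mp i\theta}d\Phi_l^\pm. \tag{19}
$$

In particular, they satisfy Eq. (17).

Take $x\in Y_0$ whose orbit avoids $\Gamma$; this excludes only countably many points. Choose irrational $h_k'\in I_k$ with $c_{n_k}(h_k')-j_kL\to x$. The series for $\Phi_\beta$ is jointly continuous in the point and the parameters wherever the orbit avoids $\Gamma$. We may therefore pass to the limit in Eq. (14), applied to $h_k$ and $h_k'$. Since $\sigma_n(1-l-h)=\sigma_n(l+h)$, we obtain

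$$
\frac{\Lambda_k}{\binom{n_k}{r-1}|z_k|^{n_k-r+1}}\to F(x)-F(x_*), \tag{20}
$$

$$
F=\sum_lF_l,\qquad F_l=\upsilon_l\,(\bar\omega_0\Phi_l^++\omega_0\Phi_l^-),\qquad|\upsilon_l|=1 .
$$

Equation (13) and the assumed small oscillation imply $\operatorname{Re}F(x)\le\operatorname{Re}F(x_*)$. By continuity and Step 1, $\operatorname{Re}F$ is constant on $Y_0$.

**Step 3: every $F_l$ is constant.** Let $Y'$ be any bounded interval. Transport the constancy of $\operatorname{Re}F$ along the branches supplied by Lemma 4, using Eq. (19). For all large $n$, this gives

$$
\operatorname{Re}\Bigl(z^n\sum_ls_lF_l\Bigr)\text{ is constant on }Y'\quad\text{whenever }\prod_ls_l=(-1)^n. \tag{21}
$$

If $L\ge3$, the sign vectors with a prescribed product span $\mathbb R^L$. For nonreal $z$, two consecutive values of $n$ then show that every $F_l$ is constant. If $L=2$ and $z^2$ is nonreal, two consecutive even values of $n$ show that $F_0+F_1$ is constant. Two consecutive odd values do the same for $F_0-F_1$.

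In the remaining cases, $z$ is real, or $L=2$ and $z$ is imaginary. By Sec. IV A, the zeros of every $\det K_{h,\theta}$ are then symmetric about the line $\mathbb Rz$. Property 1 forces $z_k$ onto this line for large $k$. Hence $\Lambda_k$ is real, and Eq. (20) shows that $F$ itself is constant on $Y_0$. Equation (21) then holds without the real part, for both parities of $n$. Again every $F_l$ is constant.

**Step 4: some $F_l$ is not constant.** First we show $WT\ne0$. Otherwise a nonzero row $a$ of $W$ satisfies $aK=0$ and $aT=0$. Regard $a$ as a function on $\Gamma$ with $a(c+L)=e^{i\theta}a(c)$.

If $b(x+L)=e^{-i\theta}b(x)$, the same holds for $u$ and $\Phi$. Equation (9) therefore gives $\sum_ca(c)[b](c)=0$, summed over one period. Taking $b$ supported on one half-cell per period shows that $a$ is constant. But then

$$aTe_{0,+}=a(0)\epsilon_0-a(-\tfrac12)\epsilon_{-1}=-2a(0)\ne0,$$

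a contradiction. Thus some $\Phi_l^\pm$ is nonconstant.

If $\sin\theta\ne0$, the two terms of $F_l$ have different translation factors in Eq. (19), so they cannot cancel.

If $\sin\theta=0$, property 3 gives $\sin\theta_k=0$ for large $k$, and so $\omega_0=\pm1$. The reflection $x\mapsto1-x$ now preserves the boundary conditions. It commutes with each $K_{h_k,\theta_k}$, hence with $W$. It also intertwines $T$ and exchanges $e_{l,+}$ with $e_{1-l,-}$. Therefore $d\Phi_l^+=d\Phi_l^-$, and the two terms add.

In either case some $F_l$ is nonconstant, contradicting Step 3. This proves Eq. (18) and the Proposition. ∎

### F. The dimension of the graph

*Proof of Theorem 1.* Let $h_0\in U_0$ be irrational. Then $\rho(h_0)>\frac12$, and $\tau$ is uniformly large on a small neighborhood of $h_0$. By Lemma 7, $\kappa$ is continuous there.

By the Proposition, covering the graph over this neighborhood takes at least $C^{-1}\delta^{\alpha(h_0)+\eta-2}$ squares of side $\delta$. Hence the lower box dimension over any open interval $J\ni h_0$ is at least $2-\alpha(h_0)$. Such points $h_0$ are dense. By one-sided continuity, the supremum of $\kappa$ over those in $J$ equals $\sup_J\kappa$, which is positive by Sec. III B. This proves (a).

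For each such $h_0$, choose $\eta$ with $\alpha(h_0)+\eta<1$. Take an open neighborhood inside $U_0$ on which $\kappa$ is continuous and the Proposition holds. Let $U$ be the union of these neighborhoods. The oscillation bound excludes differentiability at every point of $U$. If $\bar J\subset U$, compactness shows that one $E_N$ is dense in $J$, and Eq. (16) gives Eq. (3).

Finally, let $I$ be a small interval near an irrational $h\in U$. Choose $n$ maximal with $|I|<2^{-n-1}\Delta$. Lemma 1(ii), continuity and Eq. (15) give

$$\operatorname{osc}_I\kappa\le C2^{n/(p+1)}n^N\zeta^n.$$

Here $p$ can be taken arbitrarily large and $\zeta$ arbitrarily close to $2^{-\alpha(h)}$. Together with the Proposition, this gives the local exponent. ∎

*End of the proof of Theorem 2.* Fix a large $L$. Then $\rho>2^{-1/2}$ on $J_0$, so Lemma 7 gives continuity. By Sec. IV C, the leading zero of $\det K_{h,\theta}$ is separated from all other zeros, uniformly in $h\in J_0$ and $\theta$.

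These determinants form a normal family and equal one at $z=0$. By Hurwitz's theorem, the multiplicities $\mu$ are bounded, and $|\det K|\ge C^{-1}|z-z_1|^\mu$ on a disc of fixed radius about $z_1$. Thus the two properties needed for Eq. (16) hold throughout $J_0$ with a single $N$. Theorem 1(a) supplies the opposite inequality. ∎

## V. Discussion and Conclusions

The irregular reaction rate observed in Ref. [1] is fractal in the strict sense. The dimension of its graph exceeds one by the ratio of the relaxation rate $2\kappa$ to the Lyapunov exponent $\ln2$. For example, the value $\kappa\simeq0.12$ reported there for $L=2$ corresponds to a dimension of at least about $1.35$ over the first window. By one-sided continuity, the box dimensions are unchanged if only the rational parameters, which have Markov partitions, are retained.

For dilute catalysts, the two theorems combine into

$$
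\dim_B\operatorname{graph}(\kappa|_J)=1+\frac{\pi^2}{L^2\ln2}\,\sup_JD+O(L^{-3}).
$$

The local dimension of the reaction curve thus follows the irregular diffusion coefficient. A dimension that itself varies irregularly was proposed for diffusion in Ref. [3] and ruled out in Ref. [5]. It does occur for reaction.

Some questions remain open. We have not determined the Hausdorff dimension. For small $L$, we have proved only the lower bound on intervals whose closures meet the nowhere dense set $H\setminus U$. The dilute limit near the centers and ends of the windows is not covered by Theorem 2.
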